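# Absolute linking numbers and the isotopy classification of 2-spheres in 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosanović, Schneiderman and Teichner identify the isotopy classes of 2-spheres in a given homotopy class in a 5-manifold with the orbits of an affine action of the stabilizer of that class. The translation part of the action is left undetermined. When the stabilizer is not locally finite, we construct an absolute self-linking invariant, which is complete if the fundamental group has no involutions. In that case the action is linear unless the stabilizer is virtually cyclic. We also compute the translation of every element of infinite order. This makes the classification explicit for all torsion-free fundamental groups and answers two questions of those authors, the second negatively. The results extend to surfaces of higher genus and to higher dimensions when the image of the fundamental group is normal.

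## 1. Introduction

### 1.1. What was known

Let $N$ be a connected oriented smooth 5-manifold, not necessarily compact. Let $\pi=\pi_1N$ act on the universal cover $\tilde N$. A *lifted sphere* is a map $R:S^2\to\tilde N$ whose projection is a smooth embedding into the interior of $N$.

Fix $u\in\pi_2N$, with stabilizer $G\le\pi$. Let $\mathcal E$ be the set of isotopy classes of lifted spheres representing $u$; these are the based isotopy classes. Then $\mathcal E/G$ is the set of isotopy classes of embeddings $S^2\hookrightarrow N$ freely homotopic to $u$.

Let $T\subset\pi$ be the set of elements of order two, and put
$$A=\mathbb Z\pi/\langle 1,\ g+g^{-1}\rangle=A'\oplus\mathbb F_2T .$$
Here $A'$ is free abelian, with one generator for each pair $\{g,g^{-1}\}$ with $g^2\ne1$. A homotopy $H$ between lifted spheres has a self-intersection invariant $\mu(H)\in A$.

**Theorem (Kosanović–Schneiderman–Teichner [KST]).** *Fix a lifted sphere $U$ representing $u$. Sending $R$ to $\mu(H)$, for a homotopy $H$ from $U$ to $R$, gives a bijection*
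$$\mathcal E\to A/\Phi,\qquad \Phi=\{\mu_3(\alpha)+\lambda(\alpha,u):\alpha\in\pi_3N\}.$$
*Here $\mu_3$ is the self-intersection invariant in $N\times\mathbb R$ and $\lambda$ is the intersection pairing of $N$. An element $s\in G$ acts by*
$$a\mapsto \mu(J_s)+sas^{-1},\tag{1}$$
*where $J_s$ is a homotopy from $U$ to $sU$.*

Qiao [Q] extended this orbit description to closed oriented surfaces. It goes back in general form to Dax [D] and Larmore [L]. These descriptions give a relative invariant, and they take the translations $\mu(J_s)$ as geometric input. In the examples computed in [KST], the translations vanish for a suitable $U$. Two questions are posed in [KST, §3.3].

* **Q1.** When does a homotopy class contain a sphere for which all translations are trivial? Equivalently, when does $G$ fix a point of $\mathcal E$?
* **Q2.** Is every $s\in G$ represented by an embedded $S^2\times S^1\subset N\times S^1$?

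We say that $s$ is *represented by an embedding* if the closed-up track $S^2\times S^1\to N\times S^1$ of some $J_s$ is homotopic to an embedding. The embedding need not preserve levels.

### 1.2. New results

Suppose $P,P':S^2\to\tilde N$ represent $u$, and both miss a map $Q$ representing a translate of $u$. Let $\operatorname{lk}(P-P',Q)$ be the signed number of times a homotopy from $P'$ to $P$ crosses $Q$. If $G$ is infinite, this does not depend on the homotopy (Lemma 2).

We regard elements of $\mathbb Z\pi$ as finitely supported functions on $\pi$. Define $\sigma:A\to\mathbb Z\pi$ by $\sigma(g)=g-g^{-1}$. Its kernel is $\mathbb F_2T$.

A group is *locally finite* if all its finitely generated subgroups are finite. The next theorem therefore applies whenever $G$ has an element of infinite order.

**Theorem A.** *Suppose $G$ is not locally finite.*

1. *For a lifted sphere $R$ representing $u$ and $g\ne1$, consider the function $s\mapsto\operatorname{lk}(R-sR,gR)$ on $G\setminus\{g\}$. Outside a finite set it takes at most two values, and only one if $G$ is not virtually cyclic. Let $\ell_R(g)$ be the mean of the values taken infinitely often, and set $\ell_R(1)=0$.*
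2. *For $s\in G$ we have $\ell_{sR}(g)=\ell_R(s^{-1}gs)$. For every homotopy $H$ from $R_0$ to $R_1$ we have $\ell_{R_1}-\ell_{R_0}=\sigma\mu(H)$. In particular $\ell$ is defined on $\mathcal E$.*
3. *We have $\Phi=\mu_3(\pi_3N)\subset\mathbb F_2T$, and the nonempty fibres of $\ell$ are torsors over $\mathbb F_2T/\Phi$. So if $T=\emptyset$, then $\ell_R$ up to conjugation by $G$ is a complete isotopy invariant.*
4. *If $G$ is not virtually cyclic, the image of $\ell$ is exactly $\sigma(A)$. If also $T=\emptyset$, there is a unique class in $\mathcal E$ with $\ell=0$, all its translations are trivial, and there is a canonical bijection*
$$\mathcal E/G\;\cong\;A/(\text{conjugation by }G).$$
5. *The set $\mathcal E/G$ is infinite.*

The invariant $\ell_R$ is computed from $R$ alone, with no reference sphere.

Now let $s\in G$ have infinite order. Put
$$e_s(g)=\operatorname{lk}(s^iU-s^{-i}U,\;gU)\qquad(i\gg0).$$
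This is the intersection number of $gU$ with the properly mapped cylinder $\bigcup_i s^iJ_s$. It depends only on $u$, $s$ and $g$. For $g^2\neq 1$ define
$$t_s(g)=\begin{cases}\operatorname{sgn}(1-q/p)\,e_s(g)&\text{if } gs^pg^{-1}=s^q\text{ for some }p\ne q,\\ e_s(g)\bmod 2\in\{0,1\}&\text{if a power of $s$ conjugates $g$ to $g^{-1}$},\\ 0&\text{otherwise.}\end{cases}$$
The first two cases exclude each other. Partition $\{g:g^2\ne1\}$ into classes under inversion and conjugation by $s$, and choose one $g$ in each class. Set $\tau_s=\sum t_s(g)\,g$, summed over these representatives.

**Theorem B.** *The sum $\tau_s$ is finite, and for a suitable choice of $U$ it is the $A'$-component of $\mu(J_s)$. If $T=\emptyset$, the following are equivalent:*

* *$s$ fixes a point of $\mathcal E$;*
* *$s$ is represented by an embedding;*
* *$\tau_s=0$.*

An infinite virtually cyclic group without involutions has the form $G_1\rtimes\langle s\rangle$, with $G_1$ finite of odd order.

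**Corollary C.** *Suppose $T=\emptyset$ and $G$ is not locally finite. Then $G$ fixes a point of $\mathcal E$ except when $G=G_1\rtimes\langle s\rangle$ is virtually cyclic and $\tau_s\ne0$, in which case it fixes none.*

*For torsion-free $\pi$, every homotopy class falls under one row of the following table.*

| Stabilizer $G$ | Isotopy classes $\mathcal E/G$ |
|---|---|
| trivial | $A/\Phi$, as in [KST] |
| $\langle s\rangle\cong\mathbb Z$ | orbits of $a\mapsto\tau_s+sas^{-1}$ on $A$ |
| not cyclic | $A/(\text{conjugation by }G)$ |

The exceptions in these results do occur.

**Theorem D.**

(a) *The answer to Q2 is negative for $N=(\mathbb{RP}^3\#\mathbb{RP}^3)\times S^1\times S^1$.*

(b) *For a finitely presented torsion-free group $\pi$, the following are equivalent:*

* *(i) $\pi$ has no relation $gs^pg^{-1}=s^q$ with $s\ne1$ and $p\ne q$;*
* *(ii) $\mathcal E$ has a $G$-fixed point for every $N$ with group $\pi$ and every $u$;*
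* *(iii) Q2 has a positive answer for every closed $N$ with group $\pi$ and every $u$.*

(c) *Let $\pi$ be finitely presented, let $G\le\pi$ be infinite and finitely generated, and let $z:G\to\mathbb F_2T$ be any cocycle for the conjugation action. Then there are a closed $N$ with group $\pi$ and a lifted sphere $U$ whose class has stabilizer $G$, such that $\Phi=0$ and $\mu(J_s)=z(s)$ for all $s\in G$.*

(d) *There is an example with $\pi=\mathbb Z/3\times\mathbb Z$ and $G=\mathbb Z/3$ in which $G$ fixes no point of $\mathcal E$.*

Finally, let $V$ be a closed connected oriented $n$-manifold, $n\ge2$. Let $f:V\to N$ be a map to a connected oriented $(2n+1)$-manifold such that $f_*\pi_1V$ is normal in $\pi_1N$. For example, $V$ may be simply connected, or any surface that is trivial on $\pi_1$. Let $\tilde N$ be the corresponding cover and $\pi$ its deck group. Section 2 defines $\mathcal E,G,A,\sigma,\Phi$ in this setting.

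**Theorem E.** *For even $n$, Theorems A and B hold for $V$, omitting the formula for $\Phi$ in terms of $\pi_3N$.*

*For odd $n$, suppose $G$ is not locally finite. Then A(1) and A(2) hold, and $\ell$ is injective on $\mathcal E$, with no hypothesis on involutions. If moreover $G$ is not virtually cyclic, then $\mathcal E/G\cong A/(\text{conjugation by }G)$.*

**Scope and credit.** We do not determine the translations for nontrivial locally finite stabilizers; these do not occur when $\pi$ is torsion-free. The functions $L_g$ below are affine linking numbers in the sense of Chernov and Rudyak [CR]. Schneiderman [S] studied the analogous indeterminacy for knots in 3-manifolds. The last step of Proposition 3 is a classical argument about ends of groups; compare [SW, §5].

The main new idea is to move the two sheets of a double point independently. The translation cocycle on $G$ then comes from a cocycle on $G\times G$, and such cocycles are very restricted.

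## 2. Preliminaries

Sections 2–5 use the general setting of Theorem E. Put $\varepsilon=(-1)^{n+1}$.

Let $\mathcal C$ be the path component of a lift of $f$ in $\operatorname{Map}(V,\tilde N)$, and let $G=\{s\in\pi:s\mathcal C=\mathcal C\}$. A *lifted embedding* is an element of $\mathcal C$ whose projection is an embedding. Its $\pi$-translates are pairwise disjoint. Let $\mathcal E$ be the set of isotopy classes of lifted embeddings. By homotopy lifting, $\mathcal E/G$ is the set of isotopy classes of embeddings homotopic to $f$.

Set
$$A=\mathbb Z\pi/\langle1,\ g-\varepsilon g^{-1}\rangle,\qquad \sigma(g)=g+\varepsilon g^{-1}\quad(g\ne1).$$
The kernel of $\sigma:A\to\mathbb Z\pi$ is $\mathbb F_2T$ for even $n$, and zero for odd $n$.

### Self-intersections

Let $H$ be a generic homotopy between lifted embeddings. A double point of its track in $N\times[0,1]$, with the sheets ordered, has a sign and a *label* $g$, defined by $H_t(x)=gH_t(y)$. The signed sum of the labels is $\mu(H)\in A$. We use three standard facts.

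* **(F1)** $\mu$ is invariant under homotopy rel endpoints and additive under concatenation. Also $\mu(sH)=s\mu(H)s^{-1}$.
* **(F2)** Starting at any lifted embedding, every element of $A$ is realized as some $\mu(H)$, by finger moves.
* **(F3)** If $\mu(H)=0$, the endpoints of $H$ agree in $\mathcal E$.

For spheres these are in [KST, §2], and for surfaces in [Q, §2]. The usual proof of (F3) works for all $n\ge2$, as follows. After inserting cusps, the double points come in pairs with equal labels and opposite signs. The Whitney circles can be chosen null-homotopic, because $\pi_1V\to\pi_1\tilde N$ is onto. The Whitney trick [M, §6] turns the track into a concordance. By Hudson's theorem [H], a concordance in codimension at least three is ambient isotopic, fixing $N\times0$, to the product concordance. Lifting this ambient isotopy proves (F3).

Fix a lifted embedding $U$. Let $\Phi\subset A$ be the subgroup of values of $\mu$ on loops in $\mathcal C$ based at $U$. By (F1)–(F3), $\mu$ identifies $\mathcal E$ with $A/\Phi$, and $G$ acts by (1). For 2-spheres this is the $\Phi$ of §1.1. More precisely, [KST, §2.5] shows that for a loop $J$,
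$$\mu(J)=\mu_3(\alpha)+\lambda(\alpha,u),\tag{2}$$
where $\alpha\in\pi_3N$ has Hurewicz image $[J]\in H_3(\tilde N)$.

**Lemma 1.** *Let $J$ be a homotopy from $U$ to $sU$. If its closed-up track $V\times S^1\to N\times S^1$ is homotopic to an embedding, then $\mu(J)$ vanishes in $A_s:=A/\langle a-sas^{-1}\rangle$.*

*Proof.* The closed-up track lifts to a map $V\times\mathbb R\to\tilde N\times\mathbb R$ that is equivariant for the subgroup $\langle(s,1)\rangle$ of $\pi\times\mathbb Z$. Every homotopy of the track lifts in the same way. Double points are therefore labelled by double cosets of this subgroup. These double cosets correspond to the orbits of conjugation by $s$ on $\pi\times0$.

So the usual self-intersection count takes values in $A_s$. It is constant under homotopy and zero on embeddings. On the closed-up track it is the image of $\mu(J)$. ∎

### Crossing numbers

Let $P_t,Q_t:V\to\tilde N$ be homotopies whose images are disjoint at $t=0$ and at $t=1$. Let $I(P_t,Q_t)\in\mathbb Z$ be the intersection number of their tracks in $\tilde N\times[0,1]$. It is additive, homotopy invariant rel endpoints, and invariant under the diagonal action of $\pi$. Moreover,
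$$I(Q_t,P_t)=\varepsilon I(P_t,Q_t),\qquad \sigma\mu(H)=\sum_{g\ne1}I(H_t,gH_t)\,g.\tag{3}$$

**Lemma 2.** *Suppose $G$ is infinite, and let $g\in\pi$. There is an integer-valued function $L_g$, defined on pairs $P,Q\in\mathcal C$ with $P$ disjoint from $gQ$, such that*
$$I(P_t,gQ_t)=L_g(P_1,Q_1)-L_g(P_0,Q_0).$$
*Consequently $\sigma(\Phi)=0$. For 2-spheres, also $\lambda(\pi_3N,u)=0$.*

*Proof.* Let $Z$ be a compact $(n+1)$-cycle in $\tilde N$, and let $Q\in\mathcal C$. The map $gQ$ is homotopic to $gsQ$ for every $s\in G$. By proper discontinuity, $gsQ$ misses $Z$ for all but finitely many $s$. Hence $Z\cdot gQ=0$. This proves the assertion about $\lambda$.

To construct $L_g$, it suffices to show that $I(P_t,gQ_t)=0$ on loops. A loop in $\mathcal C\times\mathcal C$ is homotopic to the concatenation of $(P_t,Q_0)$ and $(P_0,Q_t)$. Each of these contributes, up to sign, the intersection number of a compact cycle $V\times S^1\to\tilde N$ with $gQ_0$ or with $P_0$. Both numbers vanish by the first paragraph.

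Now (3) gives $\sigma(\Phi)=0$. ∎

We fix the sign of linking numbers by
$$\operatorname{lk}(P-P',gQ)=L_g(P,Q)-L_g(P',Q).$$

Given a lifted embedding $R$, choose a neighbourhood of its image that is disjoint from its other translates. By general position, $R$ is homotopic within this neighbourhood to a map $R'$ disjoint from $R$. We call $R'$ a *push-off*. Then $L_g(sR,rR')$ is defined for all $g\in\pi$ and $s,r\in G$, and
$$L_g(sR,rR')=L_g(sR,rR)\quad\text{whenever } s\ne gr.\tag{4}$$

## 3. A vanishing theorem

**Proposition 3.** *Let $G\le\pi$ be groups, and let $G\times G$ act on $\mathbb Z\pi$ by $(s,r)x=sxr^{-1}$. If $G$ is neither locally finite nor virtually cyclic, then $H^1(G\times G;\mathbb Z\pi)=0$.*

*Proof.* Let $c$ be a cocycle. Put $a_s=c(s,1)$ and $b_r=c(1,r)$. Since $(s,1)$ and $(1,r)$ commute,
$$a_sr^{-1}-a_s=(s-1)b_r.\tag{5}$$
Choose an infinite finitely generated subgroup $K\le G$. Choose it cyclic if $G$ has an element of infinite order.

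*Step 1: it suffices to find $x\in\mathbb Z\pi$ with $a_k=(k-1)x$ for all $k\in K$.* After subtracting the coboundary of $x$, we have $a_k=0$ on $K$. By (5), each $b_r$ is left $K$-invariant. It has finite support, so it is zero. By (5) again, each $a_s$ is right $G$-invariant, and hence zero. Thus $c=0$.

*Step 2: solving without the support condition.* Choose a representative $g$ of each coset $Kg$, and define $\varphi:\pi\to\mathbb Z$ by $\varphi(k^{-1}g)=a_k(g)$. The identity $a_{lk}=a_l+la_k$ gives
$$\varphi(k^{-1}h)-\varphi(h)=a_k(h)\qquad(k\in K,\ h\in\pi).$$
In other words, $(k-1)\varphi=a_k$. Since $K$ is finitely generated, $\varphi$ is constant on all but finitely many cosets $Kg$.

Call a coset *bad* if $\varphi$ is not constant on the complement of any finite subset of it. There are finitely many bad cosets. If there are none, subtracting a constant on each coset turns $\varphi$ into the required $x$.

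Suppose instead that $Kg$ is bad. By (5), for $r\in G$ the function $\varphi r^{-1}-\varphi-b_r$ is left $K$-invariant. Thus
$$h\mapsto\varphi(hr)-\varphi(h)\ \text{ is constant on each coset, off a finite set.}\tag{6}$$
So right multiplication by $G$ permutes the bad cosets. The stabilizer $G_0$ of $Kg$ has finite index in $G$, and $\Gamma:=gG_0g^{-1}$ lies in $K$.

If $K$ is cyclic, this makes $G$ virtually cyclic, contrary to hypothesis. By the choice of $K$, it remains to treat the case where $G$ is a torsion group.

*Step 3: the torsion case.* Give $K$ its Cayley graph for left multiplication by a finite generating set. Right translations are automorphisms of this graph. The function $\psi(k)=\varphi(kg)$ changes along only finitely many edges, so it takes finitely many values. Since $Kg$ is bad, some level set $E$ of $\psi$ and its complement $E^c$ are both infinite.

Let $\gamma\in\Gamma$. By (6), $\psi(k\gamma)-\psi(k)$ is equal to a constant for almost all $k$. This constant is zero, since $\gamma$ has finite order. So $E\gamma$ and $E$ differ by a finite set.

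Let $S$ be a finite connected subgraph containing all edges between $E$ and $E^c$. Since $\Gamma$ is infinite, there is $\gamma\in\Gamma$ with $S\gamma\cap S=\emptyset$. The connected graph $S\gamma$ lies in $E$ or in $E^c$. After exchanging names, assume that it lies in $E$.

The subgraph spanned by $E^c\cup S$ is connected and misses $S\gamma$. Hence it lies entirely in $E\gamma$ or entirely in $E^c\gamma$. The first is impossible, because $E^c\cap E\gamma$ is finite. Since $S$ meets $E$, we obtain $E^c\subsetneq E^c\gamma$. This forces $\gamma$ to have infinite order, a contradiction. ∎

## 4. Proof of Theorem A and its generalization

**Part (1), for virtually cyclic $G$.** Let $\langle s\rangle$ be an infinite cyclic subgroup of finite index. For $r\in G$, choose a homotopy from $R$ to $rR$. Its translate by $s^i$ misses $gR$ when $|i|$ is large. Hence
$$\operatorname{lk}(R-s^irR,gR)=\operatorname{lk}(R-s^iR,gR)\qquad(|i|\gg0).$$
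Taking $r=s$ shows that the right side stabilizes as $i\to+\infty$ and as $i\to-\infty$. Letting $r$ run through coset representatives proves the claim.

**Part (1), for $G$ not virtually cyclic.** Let $R'$ be a push-off of $R$, and define
$$c(s,r)=\sum_{g\in\pi}\big(L_g(sR,rR')-L_g(R,R')\big)\,g .$$
This equals $\sum_gI(P_t,gQ_t)\,g$ for any path $(P_t,Q_t)$ from $(R,R')$ to $(sR,rR')$. By compactness, it is a finite sum.

We have $I(sP_t,grQ_t)=I(P_t,s^{-1}grQ_t)$. Concatenating paths therefore gives
$$c(ss',rr')=c(s,r)+s\,c(s',r')\,r^{-1}.$$
By Proposition 3 there is $x\in\mathbb Z\pi$ with $c(s,r)=sxr^{-1}-x$. That is,
$$L_g(sR,rR')-L_g(R,R')=x(s^{-1}gr)-x(g).\tag{7}$$

For $g\ne1$ and $s\neq g$, equations (4) and (7) give
$$\operatorname{lk}(R-sR,gR)=x(g)-x(s^{-1}g).$$
This equals $x(g)$ for almost all $s$, which proves (1). It also shows that $\ell_R\in\mathbb Z\pi$.

Similarly, by (3), (4) and (7), for $r\ne g^{-1}$ we have
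$$\operatorname{lk}(R-rR,g^{-1}R)=\varepsilon\big(L_g(R,R)-L_g(R,rR)\big)=\varepsilon\big(x(g)-x(gr)\big).$$
Hence, when $G$ is not virtually cyclic,
$$\ell_R(g^{-1})=\varepsilon\,\ell_R(g).\tag{8}$$

**Part (2).** For $s,r\in G$, translation by $s^{-1}$ gives
$$\operatorname{lk}(sR-rsR,\,gsR)=\operatorname{lk}(R-s^{-1}rsR,\ s^{-1}gsR).$$
Letting $r$ vary proves the first formula.

For a homotopy $H$ from $R_0$ to $R_1$, Lemma 2 gives
$$\operatorname{lk}(R_1-sR_1,gR_1)-\operatorname{lk}(R_0-sR_0,gR_0)=I(H_t,gH_t)-I(sH_t,gH_t).$$
The last term vanishes for almost all $s$. So the values taken infinitely often are shifted by $I(H_t,gH_t)$. Now apply (3).

**Part (3).** The statements about $\Phi$ follow from Lemma 2. By (2) of the theorem, under $\mathcal E\cong A/\Phi$ the map $\ell$ becomes $a\mapsto\ell_U+\sigma(a)$. Its nonempty fibres are torsors over $\ker\sigma/\Phi$. For odd $n$ this group is zero.

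**Part (4).** The image of $\ell$ is $\ell_U+\sigma(A)$. For even $n$, the group $\sigma(A)$ consists of all finitely supported integer functions satisfying (8). So $\ell_U\in\sigma(A)$, and the image is $\sigma(A)$. If $T=\emptyset$, then $\sigma^{-1}\ell:\mathcal E\to A$ is a bijection, and it is equivariant for the conjugation action on $A$.

For odd $n$, the group $\sigma(A)$ consists of the finitely supported symmetric integer functions that vanish at $1$ and are even on $T$. Let $x_0$ be the sum of the involutions at which $\ell_U$ is odd. By (8), $x_0\in\ell_U+\sigma(A)$. Since $\ell_{sU}-\ell_U\in\sigma(A)$, the element $x_0$ is invariant under conjugation by $G$. Its unique preimage in $\mathcal E$ is therefore fixed by $G$. Taking this point as origin makes the action (1) linear.

**Part (5).** If $G$ is not virtually cyclic, then $\sum_g|\ell_R(g)|$ is a finite invariant of the $G$-orbit of $R$. Groups of exponent two are locally finite, so some $g\in\pi$ has $g^2\ne1$. Adding multiples of $g$ by (F2) makes the invariant arbitrarily large.

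If $G$ is virtually cyclic, take $g\in G$ of infinite order. Its conjugacy class in $G$ is finite. Apply the same argument to the sum of $|\ell_R|$ over that class. ∎

## 5. Proof of Theorem B and Corollary C

Let $n$ be even, and let $s\in G$ have infinite order. Write $J=J_s$. For $|i|$ large, the translate by $s^{i}$ of any compact homotopy misses any given compact set. It follows that $e_s(g)$ is defined and is independent of $U$.

### The coinvariants

The group $A'_s=A'/\langle a-sas^{-1}\rangle$ is a direct sum of cyclic groups, one for each chosen representative $g$. Put
$$\nu_i=\sigma\mu(J)(s^{-i}gs^i).$$
There are two types of summand.

* If no power of $s$ conjugates $g$ to $g^{-1}$, the summand is $\mathbb Z$. The coordinate of $\mu(J)$ is the sum of the $\nu_i$ over the distinct conjugates $s^{-i}gs^i$.
* If $k>0$ is minimal with $s^{-k}gs^k=g^{-1}$, the summand is $\mathbb Z/2$. The coordinate is $\nu_0+\dots+\nu_{k-1}$ modulo 2.

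We show that this coordinate is always $t_s(g)$.

### A function on the lattice

Let $U'$ be a push-off of $U$, and define
$$F(i,j)=L_g(s^iU,s^jU').$$
By (3) and (4),
$$\nu_i=F(i+1,i+1)-F(i,i),\qquad e_s(g)=F(i,0)-F(-i,0)\quad(i\gg0).\tag{9}$$

We have $F(i+1,j)-F(i,j)=I(J_t,\,s^{-i}gs^jU')$. This depends only on $s^{-i}gs^j$, and it vanishes unless that element lies in a fixed finite set. The same holds for $F(i,j+1)-F(i,j)$, using a homotopy from $U'$ to $sU'$.

The fibres of $(i,j)\mapsto s^{-i}gs^j$ are the cosets of the subgroup
$$\Lambda=\{(i,j):gs^jg^{-1}=s^i\}\le\mathbb Z^2 .$$
So the first differences of $F$ are $\Lambda$-periodic and are supported on finitely many cosets of $\Lambda$. The subgroup $\Lambda$ meets both axes trivially. Hence it is zero, or it is generated by some $(q,p)$ with $p>0$ and $q\ne0$.

**Case 1: $\Lambda=0$.** Then $F$ is constant outside a large square. The coordinate is $\sum_{i\in\mathbb Z}\nu_i$, which is zero by (9).

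In the remaining cases, the differences of $F$ vanish outside a strip about the line $\mathbb R(q,p)$. So $F$ has a constant value $F_+$ where $i-(q/p)j\gg0$, and a constant value $F_-$ where $i-(q/p)j\ll0$. By (9),
$$e_s(g)=F_+-F_- .$$

**Case 2: $p\ne q$.** No nontrivial power of $s$ commutes with $g$. So the conjugates $s^{-i}gs^i$ are distinct, and none equals $g^{-1}$. The diagonal crosses the strip, and (9) gives
$$\sum_{i\in\mathbb Z}\nu_i=\operatorname{sgn}(1-q/p)\,(F_+-F_-)=t_s(g).$$

**Case 3: $p=q$, and no power of $s$ inverts $g$.** There are $p$ distinct conjugates, so the coordinate is $F(p,p)-F(0,0)$. By periodicity of the differences, $F(i+p,j+p)-F(i,j)$ is constant. It vanishes far from the strip, so the coordinate is zero.

**Case 4: $s^{-k}gs^k=g^{-1}$, with $k>0$ minimal.** Then $s^{2k}$ commutes with $g$, so $p=q$. Also $g\notin\langle s\rangle$, since $g^2\neq1$. By (4), $F(i,j)=L_g(s^iU,s^jU)$.

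Translation invariance and (3) give
$$I(s^kP_t,\,gs^kQ_t)=I(P_t,g^{-1}Q_t)=-I(Q_t,gP_t).$$
Hence $F(i+k,j+k)+F(j,i)$ is constant. For $i\gg j$ its value is $F_++F_-$. Therefore
$$\nu_0+\dots+\nu_{k-1}=F(k,k)-F(0,0)\equiv F_++F_-\equiv e_s(g)\pmod 2 .$$

### Conclusion

We have shown that the $t_s(g)$ are the coordinates of $\mu(J)$ in $A'_s$. In particular, only finitely many are nonzero.

Replacing $U$ by the embedding with coordinate $b\in A$ changes $\mu(J)$ by $sbs^{-1}-b$, modulo $\Phi\subset\mathbb F_2T$. So we can arrange that the $A'$-component of $\mu(J)$ is $\tau_s$.

Now suppose $T=\emptyset$, so that $\Phi=0$. If $\tau_s=0$, then $s$ fixes this choice of $U$. If $s$ fixes a point, the track of an isotopy closes up to an embedding. If $s$ is represented by an embedding, Lemma 1 shows that all coordinates vanish, so $\tau_s=0$. This proves Theorem B and completes Theorem E. ∎

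*Proof of Corollary C.* By Theorems A and B, the first assertion reduces to the following claim: if $G=G_1\rtimes\langle s\rangle$ and $s$ fixes a point of $\mathcal E\cong A$, then so does $G$.

The $G$-orbit of that point has odd cardinality. Its barycentre in $A\otimes\mathbb Q$ is fixed by $G$ and has no coordinate in $\frac12+\mathbb Z$. The group $G$ acts by signed permutations of the coordinates followed by integer translations. Rounding each coordinate to the nearest integer therefore gives a $G$-fixed point of $A$.

The table follows because a torsion-free group that is locally finite or virtually cyclic is trivial or infinite cyclic. ∎

## 6. Proof of Theorem D

We return to 2-spheres in 5-manifolds.

### 6.1. Part (a)

The universal cover of $N=(\mathbb{RP}^3\#\mathbb{RP}^3)\times S^1\times S^1$ is $S^2\times\mathbb R\times\mathbb R^2$. The deck group is generated by integer translations of $\mathbb R^2$ and the involutions
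$$\rho_k(x,y,w)=(-x,\ 2k-y,\ w),\qquad k\in\mathbb Z.$$
The element $s=\rho_1\rho_0$ translates $y$ by $2$. Put
$$J_t(x)=\big(x,\ \tfrac12+2t,\ \tfrac14(x_1,x_2)\big),\qquad 0\le t\le1 .$$
This is a homotopy from $U=J_0$ to $sU$.

A double point of its projection must involve an antipodal pair $\pm x$. It requires $\frac12+2t\in\mathbb Z$ and $\frac12(x_1,x_2)\in\mathbb Z^2$. So there are exactly two double points, at the poles at times $\frac14$ and $\frac34$. Both are transverse, and
$$\mu(J)=\rho_1+\rho_2 .$$

The group $\pi_3N$ is generated by the composite of $U$ with the Hopf map. The translates of $U$ are disjoint, so $\mu_3=0$. With Lemma 2 this gives $\Phi=0$.

Since $s\rho_ks^{-1}=\rho_{k+2}$, the element $\rho_1+\rho_2$ is nonzero in $A_s$. By Lemma 1, $s$ is not represented by an embedding. ∎

### 6.2. A plumbing construction

Let $X_0=S^2\times W$, where $W$ is an oriented 3-dimensional handlebody. Consider a region $Y\times D^2\subset X_0$ of one of two kinds:

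* $Y=S^2\times\mathbb R/\mathbb Z$, where $W$ is a solid torus;
* $Y=S^2\times[0,1]$, corresponding to a 1-handle of $W$.

Call the second coordinate $t$ of $Y$ the *time*.

Let $C\subset\operatorname{int}Y$ be a closed oriented 1-manifold with a free orientation-preserving involution $\iota$. Choose an oriented tubular neighbourhood $C\times D^2\subset Y$. In $C\times D^2\times D^2\subset X_0$, identify
$$(\theta,x,y)\sim(\iota\theta,y,x),$$
and smooth the corners. Locally this is ordinary plumbing times an interval, and it preserves orientation. The result is a compact oriented 5-manifold $X$. It is homotopy equivalent to $X_0$ with the mapping cylinder of $C\to C/\iota$ attached.

The level spheres of $Y\times0$ form a homotopy in $X$. Its track has one double point for each pair $\{\theta,\iota\theta\}$ at which
$$\delta(\theta)=t(\theta)-t(\iota\theta)$$
vanishes. In local coordinates the two sheets are $(\theta,x,0,t(\theta,x))$ and $(\theta,0,y,t(\iota\theta,y))$. So the double point is transverse if $\delta'(\theta)\ne0$. With the sheet at $\theta$ listed first, its sign is $\operatorname{sgn}\delta'(\theta)$, up to one overall sign.

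The manifold $X$ is a regular neighbourhood of a 3-complex. By general position, $\partial X$ is connected and $\pi_1\partial X\to\pi_1X$ is onto.

Suppose we are given a homomorphism from $\pi_1X$ to a finitely presented group $\pi$. Attach oriented 1-handles to make it onto, and then finitely many 2-handles to kill its kernel. This gives $X'$ with $\pi_1X'=\pi$, and $\pi_1\partial X'\to\pi$ is still onto. Hence the double $DX'$ is a closed oriented 5-manifold with group $\pi$, and its universal cover is the double of $\tilde X'$.

Let $s_1,\dots,s_m\in\pi$ be the classes of the 1-handles of $W$. Let $U$ be a lift of the sphere over the base point of $W$. Up to homotopy, $X'$ is obtained from $S^2\times\bigvee^m S^1$ by attaching cells of dimension at most two. So the cellular chains of $\tilde X'$ satisfy
$$C_3=\bigoplus_i\mathbb Z\pi\,e_i,\qquad C_2=\mathbb Z\pi\,U\oplus C_2',\qquad\partial e_i=(s_i-1)U,\tag{10}$$
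and there are no higher cells. In particular, the stabilizer of $[U]\in H_2(\tilde X')=\pi_2X'$ is exactly $\langle s_1,\dots,s_m\rangle$. The same holds in $DX'$, which retracts onto $X'$.

### 6.3. Part (b)

**(i)⇒(ii).** By Corollary C, only the case $G=\langle s\rangle\cong\mathbb Z$ needs attention. Condition (i) excludes both nonzero cases in the definition of $t_s$. Indeed, $s^{-k}gs^k=g^{-1}$ is itself a forbidden relation, with exponents $1$ and $-1$. So $\tau_s=0$.

**(ii)⇒(iii).** Close up the track of an isotopy.

**(iii)⇒(i).** Suppose $gs^pg^{-1}=s^q$ with $s\ne1$ and $p\ne q$. Take $Y=S^2\times\mathbb R/\mathbb Z$. Let $\alpha_0,\alpha_1:\mathbb R/\mathbb Z\to S^2$ be disjoint embedded circles, and let $\eta$ be irrational. Let $C$ consist of the two circles
$$\beta_0(\theta)=(\alpha_0(\theta),\,q\theta),\qquad \beta_1(\theta)=(\alpha_1(\theta),\,p\theta+\eta),$$
with $\iota$ exchanging $\beta_0(\theta)$ and $\beta_1(\theta)$. Then
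$$\pi_1X=\langle s,g\mid gs^pg^{-1}=s^q\rangle .$$
Map this group to $\pi$ as the notation suggests, and put $N=DX'$.

The level spheres give a homotopy $J$ from $U$ to $sU$. On $\beta_0$ we have $\delta(\theta)=(q-p)\theta-\eta$. This has $|p-q|$ zeros in $\mathbb R/\mathbb Z$. None occurs at time $0$, so $U$ is a lifted sphere.

List the sheet at $\beta_0$ first. Then all double points have the same sign. Each sheet-changing loop crosses the attached cylinder once, so all labels lie in $D=\langle s\rangle g\langle s\rangle$.

We claim that $D\ne D^{-1}$. Otherwise $g^{-1}=s^igs^j$ for some $i,j$. Then $h=gs^i$ satisfies $h^2=s^{i-j}$ and $hs^ph^{-1}=s^q$. Since $p\ne q$, we have $h\ne1$. As $\pi$ is torsion-free, it follows that $i\ne j$. So $h$ commutes with a nontrivial power of $s$, which forces $p=q$, a contradiction.

Define $\chi:A\to\mathbb Z$ to be $1$ on elements of $D$, $-1$ on elements of $D^{-1}$, and $0$ on all other group elements. It factors through $A_s$, and
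$$\chi(\mu(J))=\pm(p-q)\ne0.\tag{11}$$
By Lemma 2, $\Phi=0$, so (11) holds for every homotopy from $U$ to $sU$. By Lemma 1, $s$ is not represented by an embedding. ∎

### 6.4. Part (c)

Let $s_1,\dots,s_m$ generate $G$, and let $W$ have $m$ 1-handles. For each involution $g$ occurring in $z(s_i)$, place in the $i$-th copy of $Y=S^2\times[0,1]$ a circle
$$\theta\mapsto\big(\alpha(\theta),\ \tfrac12+\tfrac14\sin2\pi\theta\big),\qquad\iota\theta=\theta+\tfrac12 .$$
Use disjoint embedded circles $\alpha$ in $S^2$.

Each of these circles is null-homotopic in $Y$. So, up to homotopy, plumbing along it adds a wedge summand $\mathbb{RP}^2$. Since $\delta=\frac12\sin2\pi\theta$, it creates exactly one transverse double point. Its label is the generator of the new free factor $\mathbb Z/2$ of $\pi_1X$.

Send that generator to $g$, and send the $i$-th handle to $s_i$. Put $N=DX'$. By (10), the stabilizer of $[U]$ is $G$.

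Moving the sphere over the $i$-th handle gives a homotopy $J_i$ with $\mu(J_i)=z(s_i)$. A word $w$ in the $s_i$ gives a homotopy $J_w$ from $U$ to $wU$, by concatenating translates of the $J_i$ and their reverses. By (F1) and the cocycle identity,
$$\mu(J_w)=z(w).$$

It remains to prove $\Phi=0$. Represent a class in $H_3(\tilde N)=\Omega_3^{SO}(\tilde N)$ by a closed oriented 3-manifold $M\to\tilde N$. Perturb the induced map $M\to N\times\mathbb R$ to be generic, and count its labelled double points.

This count is a bordism invariant. Indeed, the double arcs of a generic bordism pair off the double points, except for arcs that end at cusps, and those have label $1$. The count is also additive, since different components can be placed at different heights in $\mathbb R$. We obtain a homomorphism
$$\bar\mu:H_3(\tilde N)\to A,$$
equivariant for conjugation, through which $\mu_3$ factors.

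The Hurewicz map $\pi_3N\to H_3(\tilde N)$ is onto. By Lemma 2, the image of $\bar\mu$ is therefore $\Phi$, and it lies in $\mathbb F_2T$.

By the exact sequence of $(\tilde N,\tilde X')$ and excision, $H_3(\tilde N)$ is generated by $H_3(\tilde X')$ together with doubles of classes in $H_3(\tilde X',\partial\tilde X')$. We check that $\bar\mu$ vanishes on both.

* By (10), $H_3(\tilde X')$ is the group of 1-cycles of the graph with vertex set $\pi$ and edges from $h$ to $hs_i$. It is generated by translates of the classes $[J_w]$ with $w=1$ in $G$. By equation (2) and Lemma 2, $\bar\mu[J_w]=\mu(J_w)=z(1)=0$.
* Represent a relative class by a compact oriented 3-manifold. Make its map to $X'\times\mathbb R$ generic, embedded on the boundary, and a product near the boundary. The double points of its double come in mirror pairs with equal labels. These pairs cancel in $\mathbb F_2T$.

Thus $\Phi=0$. ∎

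### 6.5. Part (d)

Use the plumbing of §6.3 with $p=3$, $q=6$ and $\pi=\langle s\rangle\times\langle g\rangle=\mathbb Z/3\times\mathbb Z$. This time let $N$ be the interior of $X'$.

By (10), $G=\langle s\rangle$, and $H_3(\tilde N)$ is generated by translates of the threefold cover $\tilde Y$ of $Y$. We have $\mu_3=0$. Indeed, $\sigma$ is injective here, and $\sigma\mu_3(\alpha)$ counts intersections of two copies of $\alpha$ in $N\times\mathbb R$, which can be separated.

Push $U$ off $Y\times0$ in the $D^2$ direction. It then meets the immersed $Y$ in six points near $\beta_0$ and three points near $\beta_1$. Within each of these two groups, the signs agree and the labels agree modulo $\langle s\rangle$. So every intersection number $\tilde Y\cdot hU$ is divisible by $3$.

Hence the coefficients of every $\lambda(\alpha,u)$ are divisible by $3$. They are also constant on cosets of $\langle s\rangle$, since $su=u$. With $\chi$ defined from $D=g\langle s\rangle$ as before, it follows that $\chi(\Phi)\subset9\mathbb Z$.

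On the other hand, (11) gives $\chi(\mu(J))=\pm3$. Since $\pi$ is abelian, $s$ acts on $A/\Phi$ by a nonzero translation. It therefore has no fixed point. ∎
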